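\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Moment sequences for pattern packings]{Moment Sequences for Regular Pattern Packings: Overlap One and Patterns of Length Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blitvi\'c, Kammoun and Steingr\'imsson conjectured that the overlap-one packings of every consecutive pattern $\pi\in S_K$ are enumerated by the moments of a probability measure on $[0,\infty)$. They proved this when $|\pi_K-\pi_1|\le2$ and when an endpoint of $\pi$ is $1$ or $K$. We prove it whenever $|\pi_K-\pi_1|\le K-C_0$, where $C_0$ is an absolute constant. This covers all but a proportion $O(K^{-2})$ of the patterns of length $K$. We also establish the moment property for the sequence of $13524$ at overlap two, which was the last open case among patterns of length at most five.
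\end{abstract}
\maketitle

\section{Introduction}

Counting permutations by occurrences of a consecutive pattern leads, through the cluster method, to permutations that are covered by overlapping copies of the pattern. These are the linear extensions of posets assembled from chains~\cite{EN,DE}. Their numbers rarely have closed forms, even when every overlap has the same size.

Moment theory gives a way of finding structure in such numbers without evaluating them. We call $(m_j)_{j\ge1}$ a \emph{Stieltjes sequence} if $m_j=\int x^{j-1}\mu(dx)$ for a positive measure $\mu$ on $[0,\infty)$. By Stieltjes' criterion, this holds exactly when both Hankel matrices $(m_{p+q+1})_{p,q\ge0}$ and $(m_{p+q+2})_{p,q\ge0}$ are positive semidefinite.

Fix $\pi\in S_K$ and an overlap $1\le m<K$. Following Blitvi\'c, Kammoun and Steingr\'imsson~\cite{BKS0,BKS1,BKS2}, let $N_\pi^m(j)$ count the permutations of length $K+(j-1)(K-m)$ that have consecutive occurrences of $\pi$ starting at
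\[
1,\quad 1+(K-m),\quad\ldots,\quad 1+(j-1)(K-m).
\]
Those authors conjecture that $(N_\pi^1(j))_{j\ge1}$ is Stieltjes for every $\pi$ \cite[Conjecture~10.6]{BKS2}. They prove it when $|\pi_K-\pi_1|\le2$ and when $\pi_1$ or $\pi_K$ lies in $\{1,K\}$. These cases make up a proportion $O(1/K)$ of $S_K$. They also treat every admissible overlap for $K\le5$, apart from one sequence, which belongs to $13524$ at overlap two. For general overlap-one patterns, Lee and Sah~\cite{LS} had earlier determined $N_\pi^1(j)$ up to factors polynomial in $j$.

In this paper we prove the overlap-one conjecture for all patterns with
\[
|\pi_K-\pi_1|\le K-C_0,
\]
where $C_0$ is an absolute constant (Theorem~\ref{thm:main}). For each $K$, only a bounded number of pairs $(\pi_1,\pi_K)$ remain. We do not compute $C_0$, and we do not prove the conjecture in the remaining cases, although we show that every overlap-one sequence is log-convex. We also settle the sequence of $13524$, as the first member of an infinite family (Theorem~\ref{thm:13524}). Table~\ref{tab} summarizes the position at overlap one.

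The proofs in~\cite{BKS2} construct a representing measure exactly. We instead construct a measure whose high moments are correct up to exponentially small relative errors. The factorial in the counting formula makes the Hankel matrices so strongly positive that they absorb these errors.

The paper is organized as follows. Section~\ref{sec:prelim} recalls the counting formula and proves log-convexity. Section~\ref{sec:criterion} gives a criterion for Hankel positivity. Sections~\ref{sec:small} and~\ref{sec:large} verify it when $|\pi_K-\pi_1|/K$ is small and when it is bounded below, respectively. Section~\ref{sec:13524}, which uses none of the intervening estimates, treats $13524$. Section~\ref{sec:scope} records the consequence for short patterns and what is still open.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}ll@{}}
\toprule
Endpoints of $\pi$ & Stieltjes property at overlap one\\
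\midrule
$\pi_1$ or $\pi_K$ in $\{1,K\}$ & \cite[Proposition~5.2]{BKS2}\\
$|\pi_K-\pi_1|\le2$ & \cite[Theorems~4.2 and~8.4]{BKS2}\\
$|\pi_K-\pi_1|\le K-C_0$ & Theorem~\ref{thm:main}\\
all other cases & open; log-convex by Proposition~\ref{prop:convex}\\
\bottomrule
\end{tabular}
\caption{Positivity results at overlap one.}\label{tab}
\end{table}

\section{Preliminaries: packings at overlap one}\label{sec:prelim}

\subsection{The trunk integral}
Each prescribed occurrence orders its positions in a chain, and $N_\pi^m(j)$ counts the linear extensions of the union of these chains~\cite{BKS1}. Take $m=1$ and write $N(j)=N_\pi^1(j)$. By reversal we may assume $\pi_1<\pi_K$. Set
\[
a=\pi_1-1,\quad b=K-\pi_K,\quad g=\pi_K-\pi_1,\quad \kappa=a+b,\quad d=\kappa+g=K-1 .
\]
Reverse complementation exchanges $a$ and $b$. Let $w(t)=t^a(1-t)^b$. Give the elements independent uniform labels and condition on the labels $t_0<\dots<t_j$ of the endpoints of the occurrences, as in~\cite{LS,BKS2}. This gives
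\begin{gather}
N(j)=\frac{\Gamma(dj+2)}{(a!b!)^j}V_j,\qquad
V_j=\iint_{0<x<y<1}x^a(1-y)^bS_j(x,y)\,dx\,dy,\label{eq:count}\\
S_j(x,y)=\int_{x=t_0<t_1<\dots<t_j=y}\ \prod_{i=1}^{j-1}w(t_i)\prod_{i=1}^j\frac{(t_i-t_{i-1})^{g-1}}{(g-1)!}\,dt_1\cdots dt_{j-1}.\notag
\end{gather}

\subsection{Gamma factors}
Stieltjes sequences are closed under sums, products and pointwise limits. For $0\le u\le u'$, the sequences $\Gamma(j+u)$ and $\Gamma(j+u)/\Gamma(j+u')$ are moments of gamma and beta laws, up to constants. Gauss's formula writes $\Gamma(kj+u)$ as a geometric sequence times $\prod_{i=0}^{k-1}\Gamma(j+(u+i)/k)$.

\begin{lemma}\label{lem:gamma}
Let $\kappa\ge4$, $D=\lfloor(\kappa-1)/3\rfloor$ and $\sigma\ge0$. The sequences
\[
\frac{\Gamma(dj+2)}{\Gamma(Dj+D)^3}\qquad\text{and}\qquad
\frac{\Gamma(dj+2)}{\Gamma(Dj+D)^3\,\Gamma(gj+2+\sigma)}
\]
are moments of positive measures on $(0,\infty)$.
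\end{lemma}
\begin{proof}
The numerator has shifts $i/d$ for $2\le i\le d+1$. Pair those with $i\le g+1$ with the shifts $(i+\sigma)/g$ of $\Gamma(gj+2+\sigma)$. There remain $\kappa-1\ge3D$ shifts that are at most one, while each shift of $\Gamma(Dj+D)$ is at least one.
\end{proof}

\subsection{Log-convexity}
\begin{proposition}\label{prop:convex}
For every pattern and every $j\ge2$,
\[
N(j-1)N(j+1)\ge\Bigl(1+\frac{\max(a,b)}j\Bigr)N(j)^2 .
\]
\end{proposition}
\begin{proof}
Assume $a\ge b$. Let $\psi_j(h)$ count the linear extensions with $h$ elements above the last endpoint, and put $\psi_0=\delta_0$. Binomial coefficients with upper entry smaller than the lower entry are zero. Interleaving a new occurrence with the old elements gives
\begin{equation}\label{eq:psi}
\psi_{j+1}(h')=\binom{h'}b\sum_h\binom{h-h'+b+g-1}{g-1}\binom{dj-h+a}a\psi_j(h).
\end{equation}
Write $u\preceq u'$ if $u(h)u'(h')\ge u(h')u'(h)$ whenever $h<h'$. This likelihood-ratio order is preserved by termwise products and by convolution with a log-concave sequence, and it implies stochastic domination~\cite{Karlin}. Each binomial factor in~\eqref{eq:psi} is log-concave, hence $\preceq$ its translates to the right. Replacing $j$ by $j+1$ translates the last of them by $d$. Starting from $\psi_1=\delta_b$, induction therefore gives
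\[
\psi_{j-1}\preceq\psi_j\preceq\psi_{j-1}(\,\cdot-d).
\]
Let $H_j\le bj$ have law $\psi_j/N(j)$. Under the quantile coupling, $\delta=H_j-H_{j-1}$ lies in $[0,d]$. Summing~\eqref{eq:psi} over $h'$ gives
\[
\frac{N(j+1)}{N(j)}=\E\binom{dj-H_j+a}a\binom{H_j+b+g}{b+g}.
\]
In passing from $j-1$ to $j$, the first coefficient grows by a factor of at least $1+a(d-\delta)/(dj)$, and the second by a factor of at least $1+\delta/j$. The product of these factors is at least $1+a/j$.
\end{proof}

\section{A criterion for Hankel positivity}\label{sec:criterion}

In this section and the next, $c$, $C$ and implied constants are positive and absolute. Let $L$ be large, let $D\ge L^2$, and put
\[
n_0=\lceil D/\sqrt L\,\rceil,\qquad R_n=Ln/D .
\]
Thus $\sqrt L\le R_n\le n/L$ for $n\ge n_0$.

\begin{definition}\label{def:regular}
A positive sequence $(B_j)_{j\ge1}$ is \emph{regular at $n$} if there is a holomorphic function $\Phi$ on the disc $|s-n|<R_n$, real on the real axis, such that
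\[
|\Phi''|\le1/R_n,\qquad |\log B_j-\Phi(j)|\le e^{-R_n}\quad\text{for the integers $j$ in the disc}.
\]
It is \emph{regular} if it is regular at every integer $n\ge n_0$.
\end{definition}

Multiplication by a positive geometric sequence preserves regularity.

\begin{theorem}\label{thm:criterion}
There is an absolute constant $L$ with the following property. Let $D\ge L^2$ and let $(m_j)_{j\ge1}$ be a positive sequence such that
\begin{enumerate}
\item[(i)] $m_{j-1}m_{j+1}\ge(1+D/j)m_j^2$ for $j\ge2$;
\item[(ii)] $m_j/\Gamma(Dj+D)^3$ is an integral of regular sequences against a positive measure.
\end{enumerate}
Then $(m_j)$ is Stieltjes.
\end{theorem}

\subsection{A diagonal lower bound}
Berg, Chen and Ismail~\cite{BCI} showed that a Hankel matrix of moments is bounded below by a positive multiple of the identity precisely when the moment problem is indeterminate. We need a weighted bound of this kind.

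\begin{lemma}\label{lem:diag}
Let $D>3$, $u>0$ and $\varkappa=2\cos(\pi/D)-1$. For real $x_p$, finitely many nonzero,
\[
\sum_{p,q\ge0}x_px_q\Gamma(D(p+q)+u)\ge\sum_{p\ge0}x_p^2\varkappa^{2Dp+u}\,\Gamma(2Dp+u).
\]
\end{lemma}
\begin{proof}
Put $P(t)=\sum x_pt^{Dp}$ and $Q_\theta(t)=\sum y_pe^{2ip\theta}t^{Dp}$. Evaluating the gamma integrals gives
\[
\sum_px_py_p\Gamma(2Dp+u)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{iu\theta/D}\int_0^\infty P(t)Q_\theta(t)\,t^{u-1}\exp(-te^{i\theta/D})\,dt\,d\theta .
\]
The last exponential has modulus at most $e^{-t/2}e^{-\varkappa t/2}$. By Cauchy--Schwarz, and Parseval's identity in $\theta$, the square of the left side is at most
\[
\int_0^\infty P(t)^2t^{u-1}e^{-t}\,dt\cdot\sum_py_p^2\varkappa^{-2Dp-u}\Gamma(2Dp+u).
\]
Take $y_p=\varkappa^{2Dp+u}x_p$.
\end{proof}

\subsection{An approximate representing measure}
\begin{lemma}\label{lem:approx}
If $(B_j)$ is regular, there is a positive measure on $(0,\infty)$ with moments
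\[
M_j=\Gamma(Dj+D)^2B_j\bigl(1+O(e^{-R_j/2})\bigr)\qquad(j\ge2n_0).
\]
\end{lemma}
\begin{proof}
Write $G_j=\Gamma(Dj+D)B_j$.

\medskip\noindent\emph{(1) A measure for each centre.}
Fix $n\ge n_0$. Put $R=R_n$, $\omega=D/n=L/R$ and $F(s)=\log\Gamma(Ds+D)+\Phi(s)$. Then $F''=\omega(1+O(1/L))$ on the disc. For real $y$ with $|y-n|\le R/2$, let $x=F'(y)$ and
\[
\rho(x)=\frac1{2\pi i}\int_{y-iR/2}^{y+iR/2}e^{F(s)-sx}\,ds .
\]
At $s=y+i\tau$ the exponent is $F(y)-yx-\frac12\omega\tau^2(1+O(1/L))$. Since $\omega R^2=LR$ is large,
\begin{equation}\label{eq:rho}
0<\rho(x)\le C\omega^{-1/2}e^{F(y)-yx}.
\end{equation}
Let $x_\pm=F'(n\pm R/2)$, so that $x_+-x_-\le2L$, and put $M_j^{(n)}=\int_{x_-}^{x_+}e^{jx}\rho(x)\,dx$.

\medskip\noindent\emph{(2) Moments near the centre.}
Suppose $|j-n|\le R/4$, and move the path defining $\rho(x)$ to $\operatorname{Re}s=j$. For $y'$ between $j$ and $y$, convexity gives $F(y')+(j-y')x\le F(j)$. On the two horizontal sides we therefore have $|e^{F(s)+(j-s)x}|\le e^{F(j)-cLR}$. Integrating in $x$ gives
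\[
M_j^{(n)}=\frac1{2\pi i}\int_{j-iR/2}^{j+iR/2}e^{F(s)}\,\frac{e^{(j-s)x_-}-e^{(j-s)x_+}}{s-j}\,ds+O(e^{F(j)-cLR}).
\]
Indent the path to the right of $j$, and move the term containing $x_\pm$ to $\operatorname{Re}s=n\pm R/2$. The term containing $x_-$ leaves the residue $e^{F(j)}$. On all the new sides the integrands are again $O(e^{F(j)-cLR})$. Hence
\begin{equation}\label{eq:near}
M_j^{(n)}=G_j\bigl(1+O(e^{-R_n})\bigr)\qquad(|j-n|\le R_n/4).
\end{equation}

\medskip\noindent\emph{(3) The other moments.}
The second difference of $\log G_j$ at $n$ is at least $\omega/2-4e^{-R}>0$. As $n$ is arbitrary, $\log G_j$ is convex for $j\ge n_0$. Subtract from it the tangent line to $F$ at $y$. The difference is at least $-1$ on the disc and increases outwards at both ends of the disc. It is therefore at least $-1$ for all $j\ge n_0$. By~\eqref{eq:rho},
\begin{equation}\label{eq:far}
M_j^{(n)}\le C\sqrt{LR_n}\,G_j\qquad(j\ge n_0).
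\end{equation}

\medskip\noindent\emph{(4) Averaging over centres.}
Define
\[
M_j=\sum_{n\ge n_0}M_j^{(n)}\int_{Dn}^{D(n+1)}t^{Dj+D-1}e^{-t}\,dt .
\]
These are the moments of a positive measure. Let $\nu$ be the integer part of $1/D$ times a gamma variable of shape $Dj+D$. Then $M_j=\Gamma(Dj+D)\,\E[M_j^{(\nu)};\nu\ge n_0]$. Chernoff's bound gives $\Prob(|\nu-j|>R_j/8)\le2e^{-cLR_j}$. On this event use~\eqref{eq:far} and Cauchy--Schwarz. On its complement use~\eqref{eq:near}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}
Fix $\iota\in\{1,2\}$ and a finite section of the matrix
\[
H_{pq}=m_{p+q+\iota}\big/\sqrt{m_{2p+\iota}m_{2q+\iota}} .
\]
By (i), for $q=p+k>p$,
\begin{equation}\label{eq:H}
H_{pq}\le\bigl(1+D/(3q)\bigr)^{-k^2/2}.
\end{equation}
On a finite range of indices, having a positive semidefinite Hankel approximation with prescribed relative errors is a closed convex condition that is invariant under scaling. It therefore passes to integrals. By (ii) and Lemma~\ref{lem:approx}, there are numbers $M_j$ such that $(M_{p+q+\iota})_{p,q\ge n_0}$ is positive semidefinite on our section and
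\[
\Gamma(Dj+D)M_j=m_j(1+\eps_j),\qquad|\eps_j|\le Ce^{-Lj/(2D)} .
\]
Apply Lemma~\ref{lem:diag} with $u=D(\iota+1)$, together with the Schur product theorem. Since $\varkappa\ge1-\pi^2/D^2$, the matrix $((1+\eps_{p+q+\iota})H_{pq})_{p,q\ge n_0}$ dominates the diagonal matrix with entries
\[
\eta_p=\tfrac12e^{-33(p+1)/D}.
\]
Thus $H$ dominates $\operatorname{diag}(\eta_p)+E$, where $E_{pq}=-\eps_{p+q+\iota}H_{pq}$ if $p,q\ge n_0$, and otherwise $E_{pq}=H_{pq}-\delta_{pq}$. It suffices to show that every row sum of $|E_{pq}|/\sqrt{\eta_p\eta_q}$ is less than one. Let $q=p+k$ with $k\ge0$.

If $p<n_0$ and $k\ge1$, then $q\le n_0k$. Bernoulli's inequality and~\eqref{eq:H} give $H_{pq}\le(1+D/(3n_0))^{-k/2}$. The entry is therefore at most $Ce^k(\sqrt L/6)^{-k/2}$.

If $p\ge n_0$, the entry is at most $Ce^{-\sqrt L/3}e^{-Lq/(3D)}H_{pq}$. For $q\le D$ we have $H_{pq}\le e^{-ck^2}$. For $q>D$ we have $H_{pq}\le e^{-ck^2D/q}$, and $Lq/(3D)+ck^2D/q\ge c'k$. In either case the entry is at most $Ce^{-\sqrt L/3-ck}$.

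Both bounds have sums over $k$ that tend to zero as $L\to\infty$. \qed

\medskip
From now on $L$ is this constant and $D=\lfloor(\kappa-1)/3\rfloor\ge L^2$.

\section{Real zeros and regularity when $|\pi_K-\pi_1|/K$ is small}\label{sec:small}

\begin{proposition}\label{prop:small}
There is an absolute constant $M_0$ such that, if $g\ge2$ and $d/g\ge M_0$, then $(S_j(x,y))_{j\ge1}$ is regular for all $0<x<y<1$.
\end{proposition}

Fix $x$ and $y$, and write $S_j=S_j(x,y)$, $M=d/g$ and $\phi(u)=\log\sum_jS_je^{uj}$.

\subsection{Total nonnegativity}
For $s<t$ and integers $k\le l$, let
\[
P_{kl}(s,t)=\int_{s<t_{k+1}<\dots<t_l<t}\ \prod_{i:\,g\mid i}w(t_i)\,dt_{k+1}\cdots dt_l ,
\]
with $P_{kk}=1$, and $P_{kl}=0$ for $l<k$. These matrices multiply under concatenation of intervals, and $P_{k+g,l+g}=P_{kl}$. They are limits of products of nonnegative bidiagonal matrices, so they are totally nonnegative. In particular, so is the Toeplitz matrix $S_{j-i}=P_{gi,gj-1}(x,y)$.

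By the theorem of Aissen, Edrei, Schoenberg and Whitney~\cite{AESW}, a power series with constant term one and totally nonnegative Toeplitz matrix has the form $e^{\tau_0z}\prod_k(1+\tau_kz)/\prod_k(1-\tau_k'z)$, with nonnegative summable parameters. As $S_j\le1/(gj-1)!$, our series is entire of order less than one. Hence
\begin{equation}\label{eq:product}
e^{\phi(u)}=S_1e^u\prod_{k\ge1}(1+\tau_ke^u).
\end{equation}

\begin{lemma}\label{lem:saddle}
There is an absolute constant $C_1$ such that $(S_j)$ is regular at $n\ge n_0$ whenever the solution of $\phi'(u)=n$ satisfies $\phi''(u)\ge C_1R_n$.
\end{lemma}
\begin{proof}
Let $v=\phi''(u)$. Inspection of each factor in~\eqref{eq:product} shows that $|\phi'''(\zeta)|\le Cv$ for $|\zeta-u|\le1$, and that $|e^{\phi(u+i\theta)}|\le e^{\phi(u)-v(1-\cos\theta)}$. The entire function
\[
\Psi(s)=\frac1{2\pi i}\int_{u-i\pi}^{u+i\pi}e^{\phi(\zeta)-s\zeta}\,d\zeta
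\]
satisfies $\Psi(j)=S_j$. Fix a small absolute $\eps$. For $|s-n|\le\eps^3v$, the equation $\phi'(\zeta_s)=s$ has a holomorphic solution with $|\zeta_s-u|\le2\eps^3$.

Replace the part $[u-i\eps,u+i\eps]$ of the path by $[\zeta_s-i\eps,\zeta_s+i\eps]$ and two connecting segments. At $\zeta_s+i\tau$ the exponent differs from its value at $\zeta_s$ by $-\frac12v\tau^2(1+O(\eps))$. On the rest of the path the integrand is smaller than at $\zeta_s$ by a factor $e^{-c\eps^2v}$. For large $v$ it follows that
\[
\Psi(s)=(2\pi v)^{-1/2}e^{\phi(\zeta_s)-s\zeta_s}(1+O(\eps)).
\]
Put $\Phi=\log\Psi$. On $|s-n|\le\eps^3v/2$, Cauchy's estimate gives $\Phi''=-1/\phi''(\zeta_s)+O(v^{-2})=O(1/v)$.
\end{proof}

\subsection{A lower bound for the variance}
Put
\[
v(t)=w(t)^{1/g},\qquad\Xi=\int_x^yv,\qquad v_0=\max_{[x,y]}v,\qquad\lambda=e^{u/g}.
\]
For integers $k,l$, let $U_{kl}(s,t;u)=\sum_mP_{k,l+gm}(s,t)e^{um}$. The $g\times g$ matrices with $0\le k,l<g$ multiply under concatenation, and $e^{\phi(u)}=e^uU_{0,g-1}(x,y;u)$. Moreover,
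\begin{equation}\label{eq:ode}
\partial_tU_{kl}=U_{k,l-1}\quad(1\le l<g),\qquad\partial_tU_{k0}=(\lambda v(t))^gU_{k,g-1}.
\end{equation}

\begin{lemma}\label{lem:variance}
For all real $u$,
\[
\phi'(u)\le C(1+\lambda\Xi/g)+\log M,\qquad\phi''(u)\ge c\lambda\Xi/g^2-C .
\]
\end{lemma}
\begin{proof}
\emph{(1) The first derivative.}
Let $\ell=y-x$. Since $v^{g/\kappa}$ is concave, $\Xi\ge v_0\ell/M$. Put $\bar v=\max(v,\Xi/\ell)$ and $F_l(t)=(\lambda\bar v(t))^lU_{0l}(x,t;u)$. By~\eqref{eq:ode}, the logarithmic derivative of $\sum_{l<g}F_l$ is at most $\lambda\bar v+(g-1)(\bar v'/\bar v)_+$. As $\bar v$ is unimodal, $\sum_{l<g}F_l(y)\le e^{2\lambda\Xi}M^{g-1}$. Since $S_1=\ell^{g-1}/(g-1)!$, we obtain
\[
\prod_k(1+\tau_k\lambda^g)\le e^{2\lambda\Xi}\bigl(gM/(\lambda\Xi)\bigr)^{g-1}.
\]
By convexity, $g(\phi'(u)-1)\le\log\prod_k(1+\tau_ke^{u+g})$. This proves the first bound when $\lambda\Xi\ge g$. The remaining case follows because $\phi'$ is increasing.

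\medskip\noindent\emph{(2) Reduction to a subinterval.}
On any interval, let $\Theta_{kl}=\log U_{kl}(u+1)-\log U_{kl}(u)$. This is the logarithm of the mean of $e^m$ under the weights $P_{k,l+gm}e^{um}=P_{k-gm,l}e^{um}$. Nonnegativity of the $2\times2$ minors of $P$ shows that $\Theta_{kl}$ is nondecreasing in $k$ and nonincreasing in $l$. Periodicity gives $\Theta_{k+g,l}=\Theta_{kl}+1$ and $\Theta_{k,l+g}=\Theta_{kl}-1$. Hence $\Theta_{kl}=\Theta_{00}+O(1)$ for $0\le k,l<g$.

Let $J=[s,t]$ be the middle third of $\{v\ge v_0/e\}\cap[x,y]$, and put $h=v'/v$. Log-concavity of $v$ gives
\[
\int_Jv\ge\Xi/12,\qquad\sup_J|h|\le1/|J|,\qquad\int_J|h'|\le2/|J| .
\]
Define
\[
Z(u)=\sum_{0\le k,l<g}(\lambda v(s))^{-k}U_{kl}(s,t;u)(\lambda v(t))^l .
\]
Then $\log Z(u+1)-\log Z(u)$ equals the value of $\Theta_{00}$ on $J$, up to $O(1)$. Likewise $\phi(u+1)-\phi(u)$ is, up to $O(1)$, the sum of the values of $\Theta_{00}$ on $[x,s]$, $J$ and $[t,y]$. Write $\delta^2$ for the central second difference with step one. Each $\log U_{00}$ is convex in $u$, and $|\phi'''|\le\phi''$ by~\eqref{eq:product}. Therefore
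\begin{equation}\label{eq:reduce}
e\,\phi''(u)\ge\delta^2\phi(u)\ge\delta^2\log Z(u)-C .
\end{equation}

\medskip\noindent\emph{(3) The subinterval.}
Let $\Lambda=\lambda\int_Jv$. We may assume $\Lambda\ge g^2$, since otherwise the second bound is trivial. For $t'\in J$ put
\[
F_l(t')=\sum_{0\le k<g}(\lambda v(s))^{-k}U_{kl}(s,t';u)(\lambda v(t'))^l .
\]
Then $F_l(s)=1$ and $F_l'=\lambda vF_{l-1}+lhF_l$ for $0\le l<g$, where $F_{-1}=F_{g-1}$. Let
\[
q_l=l(g-l)/2,\qquad\eps=h/(\lambda v),\qquad\Sigma=\sum_lF_le^{\eps q_l}.
\]
Since $q_{l+1}-q_l=(g-1)/2-l$ and $q_g=q_0$, the ratio $\Sigma'/\Sigma$ is a weighted average of the quantities
\[
\lambda v\,e^{\eps(q_{l+1}-q_l)}+lh+\eps'q_l=\lambda v+\frac{g-1}2h+O\Bigl(\frac{g^2(h^2+|h'|)}{\lambda v}\Bigr).
\]
Both the integral of the error over $J$ and $|\eps q_l|$ are $O(g^2/\Lambda)=O(1)$. Thus $\log Z(u)=\Lambda+z_0+O(1)$, with $z_0$ independent of $u$. The same holds at $u\pm1$. As $\delta^2\Lambda\ge\Lambda/g^2$, the result follows from~\eqref{eq:reduce}.
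\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
If $\phi'(u)=n\ge n_0$, Lemma~\ref{lem:variance} gives $\phi''(u)\ge c(n-\log M)/g-C$. Here $n/g\ge cM/\sqrt L$. For $M$ large enough, we conclude that $\phi''(u)\ge cn/g\ge C_1Ln/D$. Now apply Lemma~\ref{lem:saddle}.
\end{proof}

\section{Regularity when $|\pi_K-\pi_1|/K$ is bounded below}\label{sec:large}

Here $d/g\le M_0$. Constants may depend on $L$ and $M_0$, both of which are now fixed. Put
\[
\alpha=\frac ag,\quad\beta=\frac bg,\quad
\sigma=\frac{\alpha(g-1)}{2(1+\alpha)},\quad
\tilde\sigma=\frac{\beta(g-1)}{2(1+\beta)},\quad
\sigma_*=\sigma+\lfloor\tilde\sigma\rfloor .
\]

\begin{proposition}\label{prop:large}
If $d/g\le M_0$ and $\kappa$ is sufficiently large, then $B_j=\Gamma(gj+2+\sigma_*)V_j$ is regular.
\end{proposition}

\subsection{Comparison with a power weight}
We use a variant of the substitution of Lee and Sah~\cite{LS}. Let $\xi(t)=\int_0^tw^{1/g}$ and $\Xi=\xi(1)$, and put
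\[
\theta(t)=\bigl((1+\alpha)\xi(t)\bigr)^{1/(1+\alpha)}
=t\Bigl((1+\alpha)\int_0^1y^\alpha(1-ty)^\beta\,dy\Bigr)^{1/(1+\alpha)} .
\]
Then $w=\theta^a(\theta')^g$. Define
\[
\varphi_0(t)=(1-t)^{-b},\qquad\varphi_{p+1}(t)=\int_0^t\frac{(t-t_1)^{g-1}}{(g-1)!}\,w(t_1)\varphi_p(t_1)\,dt_1 .
\]
A tilde denotes the same objects with $a$ and $b$ exchanged and $t$ replaced by $1-t$. By~\eqref{eq:count},
\begin{equation}\label{eq:split}
V_{p+q}=\int_0^1\varphi_p\,w\,\tilde\varphi_q\,dt\qquad(p,q\ge1).
\end{equation}
Define $z_p$ and $\cE_p$ by
\[
z_p=\prod_{i=0}^{p-1}\prod_{k=1}^g\frac1{(a+g)i+a+k},\qquad
\varphi_p=(\theta')^{-(g-1)/2}z_p\,\theta^{(a+g)p}\cE_p(\theta).
\]
Changing variables in the recursion for $\varphi_p$ gives
\begin{equation}\label{eq:E}
\cE_{p+1}(\theta)=\E\bigl[e^{f(\theta,\theta X_p)}\cE_p(\theta X_p)\bigr],\qquad
f(\theta,\theta_1)=(g-1)\log\frac{(t-t_1)\sqrt{\theta'(t)\theta'(t_1)}}{\theta-\theta_1},
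\end{equation}
where $\theta_1=\theta(t_1)$ and $X_p\sim\operatorname{Beta}((a+g)p+a+1,g)$. With independent standard exponential variables $E_k$, we realize this law as
\begin{equation}\label{eq:X}
X_s=\exp\Bigl(-\sum_{k=1}^g\frac{E_k}{(a+g)s+a+k}\Bigr),\qquad s=p .
\end{equation}
This formula is holomorphic in $s$, and $|X_s|\le1$ when $\operatorname{Re}s>0$.

Fix $t_*<1$. The inverse of $\theta$ extends holomorphically to a convex neighbourhood $\Omega$ of $[0,\theta(t_*)]$, whose width can be chosen uniformly for $(\alpha,\beta)\in[0,M_0]^2$. It depends smoothly on $(\alpha,\beta)$ and is the identity when $\beta=0$. The function $f$ is symmetric and vanishes on the diagonal. After shrinking $\Omega$, we therefore have
\begin{equation}\label{eq:f}
|f(\theta,\theta_1)|\le C\kappa|\theta-\theta_1|^2,\qquad|\log\cE_0(\theta)|\le C\kappa|\theta|
\end{equation}
on a slightly larger domain.

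\begin{lemma}\label{lem:lip}
Fix $\eps>0$. Let $p\ge c\kappa$, with $\kappa$ sufficiently large in terms of $\eps$. For $\theta\in\Omega$ and real $\theta_*\in\Omega$,
\[
\cE_p(\theta_*)=e^{O(\kappa)},\qquad|\cE_p(\theta)|\le2\,\cE_p(\theta_*)\,e^{\eps\kappa|\theta-\theta_*|}.
\]
\end{lemma}
\begin{proof}
Take the $X_i$ independent, and let $\rho_i=X_i\cdots X_{p-1}$ and $\rho_p=1$. By~\eqref{eq:E}, $\cE_p(\theta)=\E e^{W(\theta)}$, where
\[
W(\theta)=\log\cE_0(\theta\rho_0)+\sum_{i<p}f(\theta\rho_{i+1},\theta\rho_i).
\]
Let $\mu$ be the largest of $\rho_0$ and the gaps $\rho_{i+1}-\rho_i$. By~\eqref{eq:f} and Cauchy's estimate, $|W|,|W'|\le C\kappa\mu$. This gives the first assertion.

Put $\eps_1=\eps/C$. Choose $i_0=\lceil\eps_2p\rceil$, with $\eps_2$ so small that $\E[-\log\rho_{i_0}]\ge1-\log\eps_1$. By~\eqref{eq:X}, the variables $-\log\rho_{i_0}$ and $-\log X_i$, for $i\ge i_0$, are sums of independent exponentials with means of order $1/(gp)$. Chernoff's bound shows that $\rho_{i_0}\le\eps_1$ and $-\log X_i\le\eps_1$ for all $i\ge i_0$, except with probability $e^{-c_\eps gp}$. Thus $\Prob(\mu>\eps_1)\le e^{-c_\eps gp}$, and
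\[
|\cE_p(\theta)|\le e^{\eps\kappa|\theta-\theta_*|}\cE_p(\theta_*)+e^{C\kappa-c_\eps gp}.
\]
Since $gp\ge c\kappa^2$, the last term is at most $\cE_p(\theta_*)$.
\end{proof}

Now substitute the expressions for $\varphi_p$ and $\tilde\varphi_q$ in~\eqref{eq:split}, and use the variable $Y=\xi/\Xi$. We have
\[
w\,|\theta'\tilde\theta'|^{-(g-1)/2}\,dt=((1+\alpha)\xi)^\sigma\bigl((1+\beta)(\Xi-\xi)\bigr)^{\tilde\sigma}\,d\xi .
\]
Consequently,
\begin{equation}\label{eq:B}
B_{p+q}=c_q\,\Xi^{gp}y_p\,\E\bigl[\cE_p(\theta(Y_p))\,\mathcal K_q(Y_p)\bigr].
\end{equation}
Here $c_q>0$ does not depend on $p$, the coordinates $\theta$ and $\tilde\theta$ are regarded as functions of $Y$, and
\begin{gather*}
y_p=z_p(1+\alpha)^{gp}\Gamma(gp+\sigma+1),\qquad
\mathcal K_q(Y)=(1-Y)^{\tilde\sigma-\lfloor\tilde\sigma\rfloor}\tilde\cE_q(\tilde\theta(Y)),\\
Y_s=\exp\Bigl(-\sum_{k=0}^{gq+\lfloor\tilde\sigma\rfloor}\frac{E_k}{gs+\sigma+1+k}\Bigr).
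\end{gather*}
Indeed, $Y_p\sim\operatorname{Beta}(gp+\sigma+1,gq+\lfloor\tilde\sigma\rfloor+1)$. Finally, $y_{p+1}/y_p=\chi(p)$, where
\[
\chi(s)=\prod_{k=1}^g\frac{s+(\sigma+k)/g}{s+(a+k)/(a+g)} .
\]
The shifts in each factor are bounded and differ by $O(\alpha)$. By the choice of $\sigma$, these differences sum to zero. Hence $\log\chi(s)=O(\kappa/|s|^2)$ for large $|s|$.

\subsection{Proof of Proposition~\ref{prop:large}}
Fix $n\ge n_0$, so that $n\ge c\kappa$. Put $R=R_n$ and $N=2\lceil R\rceil$. We take $\eps$ small and then $\kappa$ large, and the constants below do not depend on $\eps$. Let
\[
\eta=\eps\kappa,\qquad\varrho=n/\eta,\qquad\text{so that}\qquad N/\varrho\le C\eps .
\]
Choose a constant $r>0$ such that~\eqref{eq:f} holds on the disc $|\theta|\le3r$. Then Lemma~\ref{lem:lip} holds on $|\theta|\le2r$. Choose a constant $\vartheta\in(0,1/4)$ such that $\theta(Y)\le r/2$ for $Y\le2\vartheta$. Put
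\[
p_0=\lfloor\vartheta n\rfloor,\qquad q=n-N/2-p_0,\qquad Y_*=\E Y_{p_0}=\vartheta+o(1),\qquad\theta_*=\theta(Y_*).
\]
We keep $q$ fixed and let $p$ run from $p_0$ to $p_0+N$. Throughout, $|s-p_0|\le\varrho$. For holomorphic $h$ and $0\le\tau\le1$, define
\[
\|h\|_\tau=\sup_{|\theta|\le r+\tau/\eta}|h(\theta)|\,e^{-\eta|\theta-\theta_*|}.
\]

\medskip\noindent\emph{(1) One step of the recursion.}
Let
\[
h_p=\frac{y_p\,\cE_p}{y_{p_0}\cE_{p_0}(\theta_*)},\qquad
\cT_sh(\theta)=\chi(s)\,\E\bigl[e^{f(\theta,\theta X_s)}h(\theta X_s)\bigr].
\]
Then $h_{p+1}=\cT_ph_p$, and $\|h_{p_0}\|_1\le2$ by Lemma~\ref{lem:lip}. We claim that
\begin{equation}\label{eq:T}
\|(\cT_s-1)h\|_\tau\le\frac C{\varrho(\tau'-\tau)}\|h\|_{\tau'}\qquad(\tau<\tau').
\end{equation}
We have $|1-X_s|\le C\bar E/n$, where $\bar E=(E_1+\dots+E_g)/g$. The segment from $\theta$ to $\theta X_s$ stays in the disc of radius $|\theta|$. Cauchy's estimate with radius $(\tau'-\tau)/\eta$ therefore gives
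\[
|h(\theta X_s)-h(\theta)|\,e^{-\eta|\theta-\theta_*|}\le\frac{C\eta\,\bar Ee^{C\bar E}}{n(\tau'-\tau)}\|h\|_{\tau'} .
\]
Also, $|e^{f(\theta,\theta X_s)}-1|\le C\bar E^2e^{C\bar E}/n$ by~\eqref{eq:f}, and $|\chi(s)-1|\le C/n$. As $g$ is large, the required exponential moments of $\bar E$ are bounded. This proves~\eqref{eq:T}.

\medskip\noindent\emph{(2) The final integration.}
Let $\mathcal G$ be the event $|Y_{p_0}-Y_*|\le c_0$, for a small constant $c_0$, and put
\[
\ell_s(h)=\E\bigl[h(\theta(Y_s))\,\mathcal K_q(Y_s);\mathcal G\bigr]\big/\mathcal K_q(Y_*).
\]
On $\mathcal G$ we have $|Y_s-Y_{p_0}|\le C/\eta$, so $\ell_s(h)$ is holomorphic in $s$. The beta variable $Y_{p_0}$ has Gaussian tails on the scale $(gn)^{-1/2}\le C/\kappa$. Applying Lemma~\ref{lem:lip} to $\tilde\cE_q$ gives
\[
|\ell_s(h)|\le C\|h\|_0\,\E e^{C\eta|Y_{p_0}-Y_*|}\le C\|h\|_0 .
\]
For real arguments, the two points in Lemma~\ref{lem:lip} can be exchanged. This gives lower bounds for $\cE_{p_0}$ and $\tilde\cE_q$, and hence $\ell_{p_0}(h_{p_0})\ge c$.

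Write $b(p)=\ell_p(h_p)$. We next show that
\begin{equation}\label{eq:trunc}
B_{p+q}=c'\,\Xi^{gp}\bigl(b(p)+O(e^{-cgn})\bigr)\qquad(p_0\le p\le p_0+N),
\end{equation}
with $c'>0$ independent of $p$. Off $\mathcal G$ we have $|Y_p-Y_*|\ge c_0/2$. The integrand of~\eqref{eq:split} is log-concave in $t$, because marginals of log-concave functions are log-concave~\cite{Prekopa}. For $|Y-Y_*|\le c_0$, it is a constant multiple of the density of $Y_p$, up to a factor $e^{O(\kappa)}$. At $|Y-Y_*|=c_0/2$ it is therefore at most $e^{-cgn}$ times its value at $Y_*$. By log-concavity the same bound holds further out. The normalizing factors in $h_p$ and $\ell_p$ are $e^{O(\kappa)}$, so~\eqref{eq:trunc} follows from~\eqref{eq:B}.

\medskip\noindent\emph{(3) Finite differences.}
We iterate Cauchy estimates on shrinking domains, as in Neishtadt's averaging method~\cite{Neishtadt}. Put $\ell_s^{(0)}=\ell_s$ and
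\[
\ell_s^{(i+1)}=\bigl(\ell_{s+1}^{(i)}-\ell_s^{(i)}\bigr)+\ell_{s+1}^{(i)}(\cT_s-1).
\]
The $k$th forward difference of $b$ is then $\Delta^kb(p_0)=\ell_{p_0}^{(k)}(h_{p_0})$. Fix $1\le k\le N$, and note that $\varrho/k\ge2$. Induction on $i\le k$ gives
\[
|\ell_s^{(i)}(h)|\le C(Ck/\varrho)^i\|h\|_{i/k}\qquad\text{for }|s-p_0|\le(1-i/k)\varrho .
\]
In the induction step, the first term is bounded by Cauchy's estimate in $s$ with radius $\varrho/(2k)$, and the second by~\eqref{eq:T}. Hence $|\Delta^kb(p_0)|\le C(Ck/\varrho)^k$.

The polynomial $Q(z)=\sum_{k=0}^N\binom zk\Delta^kb(p_0)$ equals $b(p_0+z)$ for $z=0,\dots,N$. For complex $|z|\le2N$,
\[
|Q(z)-b(p_0)|\le C\sum_{k=1}^N\frac{(3N)^k}{k!}\Bigl(\frac{Ck}\varrho\Bigr)^k\le C\eps .
\]
Since $b(p_0)\ge c$, the logarithm of $Q$ is holomorphic there. For $|z|\le N$ it satisfies $|(\log Q)''|\le C\eps/N^2\le1/R$. Take $\Phi(s)$ to be $\log Q(s-n+N/2)$ plus the linear function supplied by~\eqref{eq:trunc}. The error at the integers is $O(e^{-cgn})$, which is less than $e^{-R}$. \qed

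\subsection{The moment property at overlap one}
\begin{theorem}\label{thm:main}
There is an absolute constant $C_0$ such that, for every $K$ and every $\pi\in S_K$ with
\[
|\pi_K-\pi_1|\le K-C_0,
\]
the sequence $(N_\pi^1(r+1))_{r\ge0}$ is the moment sequence of a probability measure on $[0,\infty)$.
\end{theorem}
\begin{proof}
The hypothesis says that $\kappa\ge C_0-1$. The case $g=1$ is \cite[Theorem~4.2]{BKS2}, so let $g\ge2$. We apply Theorem~\ref{thm:criterion} to $m_j=N(j)$. Condition (i) follows from Proposition~\ref{prop:convex}, since $\max(a,b)\ge D$.

If $d/g\ge M_0$, condition (ii) follows from~\eqref{eq:count}, Proposition~\ref{prop:small} and the first sequence in Lemma~\ref{lem:gamma}. Otherwise it follows from Proposition~\ref{prop:large} and the second sequence in Lemma~\ref{lem:gamma}. In both cases, the gamma quotient is an integral of positive geometric sequences, and these preserve regularity. The total mass is $N(1)=1$.
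\end{proof}

\section{The sequence of $13524$ at $m=2$}\label{sec:13524}

\begin{theorem}\label{thm:13524}
Let $K\ge5$, and let $\pi\in S_K$ begin with the letters $1,3$ and end with the letters $2,4$. Then $(N_\pi^2(j))_{j\ge1}$ is Stieltjes.
\end{theorem}

Put $b=K-4$ and $u(t)=t^b/b!$. For $s<t$, let $D_n(s,t)$ be the sum, over Dyck paths with $2n$ steps, of
\[
\int_{s<\tau_1<\dots<\tau_{2n}<t}\ \prod_{i\text{ an up-step}}u(\tau_i)\,d\tau_1\cdots d\tau_{2n}.
\]

\subsection{Dyck paths and a process on the sphere}
The next lemma uses Biane's classical Markov version of free Brownian motion~\cite{Biane}, lifted to the unit sphere of $\mathbb R^4$.

\begin{lemma}\label{lem:sphere}
For $0<s<t$, the numbers $n!\,(n+1)!\,D_n(s,t)$, $n\ge0$, are the moments of a bounded nonnegative random variable.
\end{lemma}
\begin{proof}
For $0<\rho<1$, the Poisson kernel of the unit ball is a Markov kernel on the sphere that multiplies harmonics of degree $h$ by $\rho^h$. Let $(X_\tau)$ be the Markov process with uniform marginals whose transition from $\tau$ to $\tau'$ is this kernel with $\rho=\sqrt{u(\tau)/u(\tau')}$.

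Fix a unit vector $e$. The zonal harmonics $U_h$ about $e$ are orthonormal and satisfy $2\langle e,x\rangle U_h=U_{h+1}+U_{h-1}$, with $U_{-1}=0$. For $\tau_1<\dots<\tau_{2n}$, it follows that
\[
\E\prod_i2\langle e,X_{\tau_i}\rangle=\sum_{\text{Dyck paths}}\ \prod_{i\text{ up}}u(\tau_i)^{1/2}\prod_{i\text{ down}}u(\tau_i)^{-1/2}.
\]
The process is continuous in mean square, so we may define $Z=\int_s^t\sqrt{u(\tau)}\,X_\tau\,d\tau$. Then $(2n)!\,D_n(s,t)=\E\langle2e,Z\rangle^{2n}$. The law of $Z$ is rotation invariant, so the right side is $\E|Z|^{2n}$ times the Catalan number $(2n)!/(n!(n+1)!)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:13524}}
The second step below runs a recursion backwards in $j$. Berg and Dur\'an's construction of Stieltjes sequences from Hausdorff sequences~\cite{BD} is a scalar precedent for this.

\medskip\noindent\emph{(1) From the poset to paths.}
The poset is generated by $x_q<x_{q+1}<y_q<y_{q+1}$ for $0\le q<j$, with a chain of $b$ further elements above each of $y_1,\dots,y_j$. Assign positive depths to the elements, with larger elements having smaller depth. The number of linear extensions is the integral of $e^{-\text{maximal depth}}$ over all such assignments, since each ordering contributes one.

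Integrating out its chain gives each of $y_j,\dots,y_1$ the weight $u$ at its depth. Regard these elements as up-steps and $x_j,x_{j-1},\dots$ as down-steps. Since $x_{q+1}<y_q$, the $i$th down-step must follow the $(i+1)$st up-step. Let $t$ be the depth of $y_0$. Let $\psi_{j,h}(t)$ be the total weight of the configurations in $(0,t)$ with $j$ up-steps and $j-1-h$ down-steps, and put $\Psi_j=\sum_{h\ge0}\psi_{j,h}$. The elements deeper than $y_0$ form a chain and contribute $e^{-t}$. Hence
\[
N_\pi^2(j)=\int_0^\infty e^{-t}\Psi_j(t)\,dt .
\]
For example, when $b=1$ we have $\Psi_2=t^4/8+t^5/40$, which gives $N_{13524}^2(2)=6$.

Removing the last step gives $\psi_{j+1,h}'=u\psi_{j,h-1}+\psi_{j+1,h+1}$, where $\psi_{j,-1}=0$. Summing over $h$,
\begin{equation}\label{eq:Psi}
(e^{-t}\Psi_{j+1})'=e^{-t}(u\Psi_j-\psi_{j+1,0}).
\end{equation}
Moreover, $\psi_{j,0}(t)=\int_0^tu(s)D_{j-1}(s,t)\,ds$ is homogeneous of degree $(b+2)j-1$. By Lemma~\ref{lem:sphere}, there is a compactly supported positive measure $\mu$ on $[0,\infty)$ with
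\begin{equation}\label{eq:boundary}
\psi_{j,0}(1)=\frac1{(j-1)!\,j!}\int x^{j-1}\mu(dx).
\end{equation}

\medskip\noindent\emph{(2) The backward recursion.}
Let $I_{j,n}=\int_0^\infty e^{-t}t^{-(b+1)n}\Psi_{j+n}(t)\,dt$. This converges because $\Psi_j(t)=O(t^{(b+1)j})$ at zero. Multiply~\eqref{eq:Psi}, at index $j+n$, by $b!\,t^{-(b+1)n-b}$ and integrate by parts. The result is
\[
I_{j,n}=b!\,((b+1)n+b)\,I_{j,n+1}+T_n(j),\qquad
T_n(j)=b!\,\Gamma((b+2)j+n+2)\,\psi_{j+n+1,0}(1).
\]
Put $k_n=\prod_{i<n}b!\,((b+1)i+b)$. Iteration gives, for every $J>j$,
\begin{equation}\label{eq:back}
N_\pi^2(j)=\sum_{n=0}^{J-j-1}k_nT_n(j)+k_{J-j}\int_0^\infty t^{(b+1)j}\,t^{-(b+1)J}e^{-t}\Psi_J(t)\,dt .
\end{equation}

\medskip\noindent\emph{(3) Passing to the limit.}
By~\eqref{eq:boundary},
\[
T_n(j)=b!\,\frac{\Gamma((b+2)j+n+2)}{\Gamma(j+n+1)\Gamma(j+n+2)}\int x^{j+n}\mu(dx).
\]
In Gauss's formula, the first two shifts of the numerator are $(n+2)/(b+2)\le n+1$ and $(n+3)/(b+2)\le n+2$. Thus each $T_n$ is Stieltjes. All terms in~\eqref{eq:back} are nonnegative, so $\sum_nk_nT_n(j)$ converges, and its sum is Stieltjes.

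The last term of~\eqref{eq:back} therefore also converges as $J\to\infty$. For fixed $j$ we have $k_{J-j}\sim k_J\bigl(b!(b+1)J\bigr)^{-j}$, so making this replacement does not change the limit. After the replacement, the term is a Stieltjes sequence in $j$ for each $J$. Its limit is Stieltjes as well. \qed

\section{Short patterns and the remaining cases}\label{sec:scope}

\begin{corollary}
For every pattern of length at most five and every admissible overlap, the packing counts form a Stieltjes moment sequence.
\end{corollary}
\begin{proof}
By \cite[Table~1 and Section~10]{BKS2}, the only sequence left to consider is $1,6,81,1806,\dots$, which belongs to $13524$ at overlap two. This is the case $K=5$ of Theorem~\ref{thm:13524}.
\end{proof}

At overlap one, the conjecture of~\cite{BKS2} remains open for
\[
a,b\ge1,\qquad g\ge3,\qquad a+b<C_0-1 .
\]
The criterion of Section~\ref{sec:criterion} cannot reach all of these cases. When $a=b=1$ the counts grow like $C^j(j!)^2$, so Carleman's condition holds. By~\cite{BCI}, there is then no uniform lower bound on the Hankel eigenvalues with which to absorb errors, and an exact construction appears to be needed. The conjecture of~\cite{BKS2} on shifted grids is not addressed here.

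\end{document}
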